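\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\bbS}{{\mathbf S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ald}{\alpha_{\Delta^d}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill QED\medskip}

\begin{document}

\title[Maximizing the $5/4$ power of the angle between lines]
{Orthonormal bases maximize the expected $5/4$ power of the angle between lines}
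\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fejes T\'oth's conjecture asserts that the expected angle between two lines, drawn independently from a probability measure on $d$-dimensional real projective space, is largest when the measure is spread evenly over the axes of an orthonormal basis. Lim and McCann showed that this measure maximizes the expected $\al$-th power of the angle once $\al$ passes a threshold $\ald\in[1,2)$, but gave no explicit bound below $2$. We prove $\ald<5/4$ in every dimension.

For the problem with $N>d+1$ lines, the threshold $\ald(N)$ was in general only known to be finite. We show $\ald(N)<1.85$ and $\ald(N)\le(1+1/q)\ald$, where $q=\lfloor N/(d+1)\rfloor$, and that $\ald(N)\to\ald$ as $N\to\infty$. The same argument shows that repeated orthonormal bases minimize the $1$-frame energy for all $N$ and $d$. The conjectured value $1$ of the threshold is established only for $N=d+2$; the continuous conjecture remains open for $d\ge2$.
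\end{abstract}

\maketitle

\section{Introduction}

Lim and McCann \cite{LM21,LM22} approached a conjecture of L.~Fejes T\'oth by raising the angles in it to a power $\al$. The conjecture weakens as $\al$ grows, and they proved that it holds beyond a finite threshold exponent. The original conjecture says that this threshold is $1$. Here we lower the upper bound for the threshold from $2$ to $5/4$, uniformly in the dimension, and show how any such bound passes from probability measures to finite families of lines.

Consider $N$ lines through the origin of $\R^{d+1}$, and add up the non-obtuse angles they form. Fejes T\'oth \cite{FT59} predicted for $d=2$ that the sum is greatest when the lines are shared out as equally as possible among mutually orthogonal axes, and he checked this for $N\le6$. The same prediction is made in all dimensions. It is a theorem for $d=1$ \cite{FVZ16,BM19}. For $d\ge2$, non-sharp bounds on the sum are due to Fodor, V\'{\i}gh and Zarn\'ocz \cite{FVZ16}, Bilyk and Matzke \cite{BM19}, and Gorbachev and Lepetkov \cite{GL22}. The last authors also show that the Delsarte linear programming bound cannot settle the case $d=2$. See Bilyk, Matzke and Nathe \cite{BMN24} for a recent account and for exponents $\al<1$.

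We follow the notation of \cite{LM22}. Let $\cP(\bbS^d)$ be the set of Borel probability measures on the unit sphere of $\R^{d+1}$. For $t\in[0,1]$ and $\al>0$ put
\begin{gather*}
\la(t):=\frac2\pi\arccos t,\qquad \La(x,y):=\la(|x\cdot y|),\\
E_\al(\mu):=\frac12\iint\La^\al(x,y)\,d\mu(x)d\mu(y).
\end{gather*}
Let $\cP^=_\Delta(\bbS^d)$ consist of the measures giving mass $\frac1{d+1}$ to each pair $\{v_i,-v_i\}$, for some orthonormal basis $v_0,\dots,v_d$. Let $\cP_N^=(\bbS^d)$ consist of the measures $\frac1N\sum_{i=1}^N\delta_{x_i}$. Its subset $\cP^=_{N,\Delta}(\bbS^d)$ consists of those for which the $x_i$ lie on the axes of an orthonormal basis, the numbers on any two axes differing by at most one. The thresholds are
\begin{align*}
\ald&:=\inf\Big\{\al>0\ \Big|\ \cP^=_\Delta(\bbS^d)\subseteq\argmax_{\cP(\bbS^d)}E_\al\Big\},\\
\ald(N)&:=\inf\Big\{\al>0\ \Big|\ \cP^=_{N,\Delta}(\bbS^d)\subseteq\argmax_{\cP^=_N(\bbS^d)}E_\al\Big\},\qquad N>d+1.
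\end{align*}
By \cite[Lemmas 1.1 and 4.1]{LM22}, both are at least $1$, and for every $\al$ above the relevant threshold the displayed inclusion holds with equality.

In the appendix to \cite{LM22}, Bilyk, Glazyrin, Matzke, Park and Vlasiuk obtained $\ald\le2$ from the inequality $\la(t)^\al\le1-t^2$, which fails for all $\al<2$. Lim and McCann then used compactness to exclude $\ald=2$. To our knowledge their bound $\ald<2$ has not been improved. We shall show in Theorem \ref{T:main} that
\begin{equation}\label{main bound}
\sup_{d\ge1}\ \ald<\frac54 .
\end{equation}
In particular, for all $d\ge1$ and $\al\ge5/4$,
\begin{equation}\label{main max}
\max_{\cP(\bbS^d)}E_\al=\frac d{2d+2}
\qquad\text{and}\qquad
\argmax_{\cP(\bbS^d)}E_\al=\cP^=_\Delta(\bbS^d).
\end{equation}

It is convenient to restate the problem as a minimization. By a {\em kernel} we mean a continuous $K:[0,1]\to[0,1]$ with $K(0)=0$ and $K(1)=1$. We call $K$ {\em admissible} (on $\bbS^d$) if
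\[
I_K(\mu):=\iint K(|x\cdot y|)\,d\mu(x)d\mu(y)\ge\frac1{d+1}
\qquad\text{for all }\mu\in\cP(\bbS^d).
\]
Convex combinations of admissible kernels are admissible. Since $I_{1-\la^\al}=1-2E_\al$, the kernel $1-\la^\al$ is admissible whenever $\al>\ald$. We begin from the following known observations, which with $K(t)=t^2$ reproduce the argument in the appendix of \cite{LM22}.

\begin{lemma}[Admissible kernels bound the threshold]\label{L:start}
The kernel $t^2$ is admissible. If $K$ is admissible and $K\le1-\la^\beta$ for some $\beta>0$, then \eqref{main max} holds for all $\al>\beta$, so $\ald\le\beta$.
\end{lemma}

\pf The first claim is the frame potential bound, cf.~\cite{BF03}. The matrix $S=\int xx^T d\mu(x)$ has unit trace, so
\[
\iint(x\cdot y)^2d\mu(x) d\mu(y)=\Tr S^2\ge\frac1{d+1}.
\]
For $\al>\beta$ we have $1-\la^\al>K$ on $(0,1)$. Hence $1-2E_\al(\mu)\ge I_K(\mu)\ge\frac1{d+1}$, and the first inequality is strict unless $|x\cdot y|\in\{0,1\}$ for all $x,y\in\spt\mu$. In that case $\mu$ is carried by $d+1$ orthogonal axes, with masses $m_0,\dots,m_d$ say, and $1-2E_\al(\mu)=\sum m_i^2$. This equals $\frac1{d+1}$ exactly when $\mu\in\cP^=_\Delta(\bbS^d)$. \QED

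For $1<\al<2$, the kernel $1-\la^\al$ falls below $t^2$ for nearly parallel lines and exceeds it for nearly orthogonal ones. Our task is to show that the excess pays for the deficit. A line cannot be orthogonal to both of two nearby lines $x,y$ unless it is orthogonal to $x-y$. On the other hand, the Euler--Lagrange condition forbids a minimizer to neglect the direction $x-y$. So each nearly parallel pair forces a definite amount of non-orthogonality elsewhere. In Section \ref{S:pairs} we express this as an inequality for triples of points and obtain a new admissible kernel. Bounds based on triples are familiar from semidefinite programming \cite{CW12}; ours uses the minimality of the measure where those use positive definiteness. Section \ref{S:threshold} deduces \eqref{main bound}. We do not reach $\ald=1$, and Remark \ref{R:gap} explains why.

Finally we turn to finitely many lines. Clearly $\ald(N)\le\ald$ if $d+1$ divides $N$. For the remaining $N$, Lim and McCann proved $\ald(N)<\infty$ and left open whether $\ald(N)<2$. Theorem \ref{T:discrete} gives
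\begin{equation}\label{discrete bound}
\ald(N)\le\min\Big\{\Big(1+\frac1q\Big)\ald,\ \frac{133}{72}\Big\},
\qquad q=\Big\lfloor\frac N{d+1}\Big\rfloor ,
\end{equation}
together with $\ald(N)\to\ald$. Its proof also settles the conjecture on the $1$-frame energy studied by Glazyrin and Park \cite{GP20} (Corollary \ref{C:frame}). The case $N=d+2$ of Fejes T\'oth's conjecture is verified in Proposition \ref{P:d+2}.

\section{Nearly orthogonal pairs compensate for nearly parallel ones}\label{S:pairs}

In this section we construct an admissible kernel which lies below $t^2$ near $t=1$. For $t\in[0,1]$ define
\begin{equation}\label{kernel}
\phi(t):=\min\Big\{\frac t2,\ \frac17,\ \frac{1-t}3\Big\},
\qquad
K_*(t):=\frac{t^2+\phi(t)}{1+\frac12\phi(\sqrt{1-t^2})}.
\end{equation}
The corners of $\phi$ are at $2/7$ and $4/7$, and $\phi(t)/t$ is nonincreasing. Also $\phi(t)\le t(1-t)$, as one sees by using $t/2$ for $t\le1/2$ and $(1-t)/3$ for $t\ge1/2$. Thus $K_*$ is a kernel, and
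\begin{equation}\label{kernel bounds}
\tfrac{14}{15}t^2\le K_*(t)\le\min\{t,\ t^2+t/2\}.
\end{equation}

We shall need the usual first-order condition of potential theory, cf.~\cite{Bjorck56}.

\begin{lemma}[Euler--Lagrange condition]\label{L:EL}
For any kernel $K$, the minimum $m$ of $I_K$ on $\cP(\bbS^d)$ is attained. If $\mu$ attains it, then $U(x):=\int K(|x\cdot y|)d\mu(y)$ satisfies $U\ge m$ on $\bbS^d$ and $U=m$ on $\spt\mu$.
\end{lemma}

\pf A minimizer exists since $I_K$ is continuous on the narrowly compact set $\cP(\bbS^d)$. The derivative of $I_K((1-\epsilon)\mu+\epsilon\delta_x)$ at $\epsilon=0$ is $2(U(x)-m)$, so $U\ge m$. Since $U$ is continuous and $\int Ud\mu=m$, equality holds on $\spt\mu$. \QED

The next proposition contains the geometry of the argument.

\begin{proposition}[A three-point inequality]\label{P:three}
Let $x,y\in\bbS^d$ satisfy $0\le x\cdot y<1$. Set $s=\sqrt{1-(x\cdot y)^2}$ and $\xi=\frac{x-y}{|x-y|}$. Then
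\begin{equation}\label{three}
\phi(|x\cdot z|)+\phi(|y\cdot z|)\ge\phi(s)\,K_*(|\xi\cdot z|)
\qquad\text{for all }z\in\bbS^d.
\end{equation}
\end{proposition}

\pf Put $\sigma=|x-y|/2$ and $\gamma=|x+y|/2$. Then $0<\sigma\le\gamma$, $\sigma^2+\gamma^2=1$ and $s=2\sigma\gamma$. The vectors $\zeta=\frac{x+y}{2\gamma}$ and $\xi$ are orthonormal, with $x=\gamma\zeta+\sigma\xi$ and $y=\gamma\zeta-\sigma\xi$. Let $v=|\zeta\cdot z|$ and $w=|\xi\cdot z|$, so $v^2+w^2\le1$. In some order, $|x\cdot z|$ and $|y\cdot z|$ are
\[
t_1=\gamma v+\sigma w\qquad\text{and}\qquad t_2=|\gamma v-\sigma w|\le t_1 .
\]
We must show $\phi(t_1)+\phi(t_2)\ge\phi(s)K_*(w)$.

Suppose first $t_1\le s$. Since $\phi(t)/t$ is nonincreasing and $t_1+t_2\ge2\sigma w\ge sw$, we find from \eqref{kernel bounds} that
\[
\phi(t_1)+\phi(t_2)\ge\frac{\phi(s)}s(t_1+t_2)\ge\phi(s)w\ge\phi(s)K_*(w).
\]

From now on let $t_1>s$. We claim $\gamma v>\sigma w$. Otherwise $\gamma^2v^2\le\sigma^2(1-v^2)$, so $v\le\sigma\le\gamma$. As $u\mapsto\gamma u+\sigma\sqrt{1-u^2}$ increases on $[0,\gamma]$, this would give $t_1\le2\sigma\gamma=s$. The claim follows. It yields $\sigma^2w^2<\gamma^2(1-w^2)$, that is $w<\gamma$, and therefore
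\begin{equation}\label{same side}
t_1-t_2=2\sigma w\le s,\qquad t_1+t_2=2\gamma v.
\end{equation}

Since $K_*\le1$, we may assume that both $\phi(t_1)$ and $\phi(t_2)$ are less than $\phi(s)$. Now $\phi(s)\le\min\{t_1/2,1/7\}$. Hence $\phi(t_1)=(1-t_1)/3$, while $\phi(t_2)$ is either $t_2/2$ or $(1-t_2)/3$.

If $\phi(t_2)=t_2/2$, then \eqref{same side} gives
\[
\phi(t_1)+\phi(t_2)\ge\frac{1-t_1+t_2}3\ge\frac{1-s}3\ge\phi(s),
\]
which suffices. If $\phi(t_2)=(1-t_2)/3$, then \eqref{same side} gives
\[
\phi(t_1)+\phi(t_2)=\frac{2-2\gamma v}3\ge\frac{2-\gamma^2-v^2}3\ge\frac{\sigma^2+w^2}3 .
\]
On the other hand, $\phi(s)\le1/7$ and $\phi(s)\le s/2\le\sigma$, so by \eqref{kernel bounds}
\[
\phi(s)K_*(w)\le\phi(s)\Big(w^2+\frac w2\Big)\le\frac{w^2}7+\frac{\sigma w}2 .
\]
Subtracting these two bounds leaves
\[
\frac{\sigma^2}3+\frac{4w^2}{21}-\frac{\sigma w}2\ge\Big(\frac4{\sqrt{63}}-\frac12\Big)\sigma w\ge0,
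\]
which establishes \eqref{three}. \QED

\begin{theorem}[A kernel admissible in all dimensions]\label{T:admissible}
The kernel $K_*$ is admissible on $\bbS^d$ for every $d\ge1$.
\end{theorem}

\pf Let $\mu$, $m$ and $U$ be given by Lemma \ref{L:EL} for $K=K_*$. Then $m>0$, by \eqref{kernel bounds} and Lemma \ref{L:start}. Regard $t=|x\cdot y|$ and $s=\sqrt{1-t^2}$ as functions of $(x,y)$, and set
\[
L(x):=\int\phi(|x\cdot z|)\,d\mu(z).
\]
We claim
\begin{equation}\label{pair}
L(x)+L(y)\ge m\,\phi(s)\qquad\text{for all }x,y\in\bbS^d.
\end{equation}
If $y=\pm x$ the right side vanishes. Otherwise, since both sides are even in $y$, we may assume $0\le x\cdot y<1$. Integrating \eqref{three} against $d\mu(z)$ then gives $L(x)+L(y)\ge\phi(s)U(\xi)\ge m\phi(s)$. Here we have used that $U\ge m$ also at points outside $\spt\mu$.

Multiply \eqref{pair} by $K_*(t)$ and integrate against $d\mu(x)d\mu(y)$. The left side becomes $2\int LU\,d\mu=2m\int L\,d\mu$, because $U=m$ on $\spt\mu$. Dividing by $2m$,
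\begin{equation}\label{compensation}
\iint\phi(t)\,d\mu\,d\mu\ \ge\ \frac12\iint\phi(s)K_*(t)\,d\mu\,d\mu .
\end{equation}
But \eqref{kernel} says $K_*(t)=t^2+\phi(t)-\frac12\phi(s)K_*(t)$. Thus \eqref{compensation} and Lemma \ref{L:start} yield
\[
m=\iint K_*(t)\,d\mu\,d\mu\ge\iint t^2\,d\mu\,d\mu\ge\frac1{d+1},
\]
as required. \QED

\section{The threshold exponent lies below $5/4$}\label{S:threshold}

It remains to compare two explicit functions of one variable. The following lemma is proved in Appendix \ref{A:calculus}.

\begin{lemma}[Comparison of kernels]\label{L:compare}
If $0<t<1$ then $K_*(t)<1-\la(t)^{5/4}$.
\end{lemma}

\begin{theorem}[Dimension-free bound for the threshold exponent]\label{T:main}
There is an absolute constant $\al_*<5/4$ such that $\ald\le\al_*$ for all $d\ge1$. For every $\al>\al_*$, and in particular for $\al\ge5/4$, the maximum of $E_\al$ on $\cP(\bbS^d)$ is $\frac d{2d+2}$ and its maximizers are exactly the measures in $\cP^=_\Delta(\bbS^d)$.
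\end{theorem}

\pf The function
\[
h(t):=\frac{\log(1-K_*(t))}{\log\la(t)}
\]
is continuous on $(0,1)$, and $h<5/4$ there by Lemma \ref{L:compare}. As $\theta\to0$,
\begin{equation}\label{slopes}
K_*(\sin\theta)\sim\frac\theta2,\qquad 1-K_*(\cos\theta)\sim\frac\theta4,
\end{equation}
while $1-\la(\sin\theta)=\la(\cos\theta)=2\theta/\pi$. So $h$ extends continuously to $[0,1]$, with $h(0)=\pi/4$ and $h(1)=1$. Its maximum $\al_*$ is therefore less than $5/4$, and $K_*\le1-\la^{\al_*}$. Now apply Theorem \ref{T:admissible} and Lemma \ref{L:start}. \QED

\begin{remark}[What is missing for the full conjecture]\label{R:gap}
For the kernel $1-\la$, the two quantities in \eqref{slopes} would be equal. For $K_*$ they differ by a factor of two, which comes from the $\frac12$ in \eqref{compensation}: each nearly orthogonal pair must pay for the neighbours of both of its members. Changing the three constants in $\phi$ does not alter this ratio. So no such change can give $K_*\le1-\la$, and a further idea is needed to decide whether $\ald=1$.
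\end{remark}

\section{From measures to finitely many lines}\label{S:discrete}

Throughout this section $N=q(d+1)+r$, with integers $q\ge1$ and $0\le r\le d$. The least sum of squares of $d+1$ nonnegative integers adding up to $N$ is
\begin{equation}\label{T}
T:=(d+1-r)q^2+r(q+1)^2=(2q+1)N-q(q+1)(d+1).
\end{equation}
It is attained only when these integers differ by at most one. Thus $2N^2E_\al=N^2-T$ on $\cP^=_{N,\Delta}(\bbS^d)$.

Admissibility of $K$ gives $\sum_{i,j}K(|x_i\cdot x_j|)\ge N^2/(d+1)$ for any $N$ points, which is less than $T$ unless $r=0$. We shall recover $T$ at the cost of enlarging the kernel. Admissibility is an analogue of the Motzkin--Straus inequality for graphs \cite{MS65}, and our first step is the corresponding analogue of the Caro--Wei bound \cite{Caro79,Wei81}. For $K(t)=t^2$ it can also be read off from the proof of \cite[Lemma 2.2]{GP20}.

\begin{lemma}[Reciprocal degrees]\label{L:CW}
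Let $K$ be admissible and $x_1,\dots,x_N\in\bbS^d$. Set $K_{ij}=K(|x_i\cdot x_j|)$ and $D_i=\sum_jK_{ij}\ge1$. Then $\sum_i1/D_i\le d+1$.
\end{lemma}

\pf Put $M=\sum_i1/D_i$ and test admissibility on $\frac1M\sum_i\delta_{x_i}/D_i$. This gives
\[
\frac{M^2}{d+1}\le\sum_{i,j}\frac{K_{ij}}{D_iD_j}
\le\sum_{i,j}\frac{K_{ij}}2\Big(\frac1{D_i^2}+\frac1{D_j^2}\Big)=M,
\]
hence $M\le d+1$. \QED

\begin{proposition}[Rounding an admissible kernel]\label{P:round}
In the setting of Lemma \ref{L:CW},
\begin{equation}\label{round}
\sum_{i,j=1}^N\frac{(q+1)K_{ij}}{q+K_{ij}}\ge T.
\end{equation}
\end{proposition}

\pf The function $\psi(a)=\frac{(q+1)a}{q+a}$ is concave on $[0,1]$ and fixes both endpoints. So on the polytope $\{a\in[0,1]^N\mid\sum_ja_j=D\}$, the sum $\sum_j\psi(a_j)$ is least at a vertex, where at most one coordinate lies outside $\{0,1\}$. Therefore
\[
\sum_j\psi(K_{ij})\ge\lfloor D_i\rfloor+\psi(D_i-\lfloor D_i\rfloor)\ge2q+1-\frac{q(q+1)}{D_i}.
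\]
The last step is an identity if $\lfloor D_i\rfloor=q$. Otherwise it follows from $\psi(a)\ge a$ and $(D_i-q)(D_i-q-1)\ge0$. Summing over $i$ and using Lemma \ref{L:CW} and \eqref{T} gives \eqref{round}. \QED

\begin{theorem}[Discrete threshold exponents]\label{T:discrete}
If $d\ge1$ and $N>d+1$, then
\[
\ald(N)\le\Big(1+\frac1q\Big)\ald<\frac54\Big(1+\frac1q\Big)
\quad\text{and}\quad
\ald(N)\le\frac{133}{72}<1.85 .
\]
Moreover $\lim_{N\to\infty}\ald(N)=\ald$.
\end{theorem}

\pf Write an admissible kernel as $K=1-Y$. With $Y_{ij}=Y(|x_i\cdot x_j|)$, inequality \eqref{round} reads
\[
\sum_{i,j}\frac{qY_{ij}}{q+1-Y_{ij}}\le N^2-T .
\]
Consequently $\cP^=_{N,\Delta}(\bbS^d)$ maximizes $E_\beta$ on $\cP^=_N(\bbS^d)$, and $\ald(N)\le\beta$, whenever
\begin{equation}\label{criterion}
\la^\beta\le\frac{qY}{q+1-Y}\qquad\text{on }[0,1].
\end{equation}

First take $Y=\la^\al$ with $\al>\ald$. The arithmetic-geometric mean inequality gives $(q+1)Y^{1/q}\le q+Y^{1+1/q}$, which rearranges to \eqref{criterion} with $\beta=(1+1/q)\al$. Letting $\al\searrow\ald$ and recalling Theorem \ref{T:main} proves the first assertion.

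Next take $K=\frac12(t^2+1-\la^{5/4})$, which is admissible by Lemma \ref{L:start} and Theorem \ref{T:main}. With $s=\sqrt{1-t^2}=\sin(\pi\la/2)$,
\[
Y=\tfrac12(s^2+\la^{5/4})\ge s\la^{5/8}.
\]
We may assume $\la>0$, and put $v=\la^2$. By Euler's product,
\[
\log\frac s\la=\log\frac\pi2+\sum_{k\ge1}\log\Big(1-\frac v{4k^2}\Big)
\]
is concave in $v\in[0,1]$. It vanishes at $v=1$, and $\log\frac\pi2>\frac49$, so
\[
\log\frac s\la\ge\frac49(1-v)\ge\log\frac{2v^{1/9}}{1+v}.
\]
The last inequality holds because the difference of its two sides vanishes at $v=1$ and has derivative $-\frac{(2v-1)^2}{9v(1+v)}\le0$. Taking $\beta=1+\frac58+\frac29=\frac{133}{72}<2$, we obtain
\[
Y\ge\frac{2\la^\beta}{1+\la^2}\ge\frac{2\la^\beta}{1+\la^\beta},
\qquad\text{so}\qquad
\la^\beta\le\frac Y{2-Y}\le\frac{qY}{q+1-Y}.
\]
This is \eqref{criterion}, and proves the second assertion.

The first assertion gives $\limsup_N\ald(N)\le\ald$. Conversely, if $0<\al<\ald$, then some $\mu\in\cP(\bbS^d)$ has $E_\al(\mu)>\frac d{2d+2}$. The empirical measure of $N$ independent samples from $\mu$ has expected energy $(1-\frac1N)E_\al(\mu)$. For large $N$ this exceeds $\frac d{2d+2}$, which is at least the energy of $\cP^=_{N,\Delta}(\bbS^d)$. Hence $\ald(N)\ge\al$ for all large $N$. \QED

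Proposition \ref{P:round} is informative even for $K(t)=t^2$. It was conjectured that repeated orthonormal bases minimize $\sum_{i,j}|x_i\cdot x_j|$ for every $N$. Glazyrin and Park \cite{GP20} note that this would follow from Fejes T\'oth's conjecture, and prove it when $N\le2(d+1)$ or $d=1$; the case $r=0$ was known earlier \cite{EO12}. They also predict that the same configurations minimize the $p$-frame energy on a range of exponents, independent of $d$, whose upper end tends to $2$ as $q\to\infty$. We obtain such a range, though not the best possible one.

\begin{corollary}[Repeated bases minimize frame energies]\label{C:frame}
Let $N\ge d+1$ and $0<p\le\frac{2q}{q+1}$; the value $p=1$ is always allowed. Then any $x_1,\dots,x_N\in\bbS^d$ satisfy $\sum_{i,j}|x_i\cdot x_j|^p\ge T$. Equality holds if and only if $\frac1N\sum_i\delta_{x_i}\in\cP^=_{N,\Delta}(\bbS^d)$.
\end{corollary}

\pf For $0<t<1$, the arithmetic-geometric mean inequality gives
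\[
\frac{(q+1)t^2}{q+t^2}<t^{2q/(q+1)}\le t^p .
\]
The bound now follows from \eqref{round} with $K(t)=t^2$. Equality forces $|x_i\cdot x_j|\in\{0,1\}$ for all $i,j$. The points then lie on orthogonal axes, and the energy is the sum of the squares of the numbers of points on these axes. \QED

We close with one case in which the conjectured threshold can be reached, by an argument independent of the preceding ones. For $d=2$ it is among the cases treated in \cite{FT59}.

\begin{proposition}[Fejes T\'oth's conjecture for $d+2$ lines]\label{P:d+2}
Given unit vectors $x_1,\dots,x_N$, set $\eta_{ij}=\arcsin|x_i\cdot x_j|$. If $\Sigma:=\sum_{i<j}\eta_{ij}<\pi/2$, then the vectors are linearly independent. Consequently $\ald(d+2)=1$ for all $d\ge1$.
\end{proposition}

\pf We use induction on $N$, the case $N\le2$ being clear. Let $\epsilon=\eta_{12}<\pi/2$, and let $P$ be the orthogonal projection onto the plane spanned by $x_1$ and $x_2$. For $j\ge3$ put $a=\sin\eta_{1j}$, $b=\sin\eta_{2j}$ and $\omega_j=\eta_{1j}+\eta_{2j}<\frac\pi2-\epsilon$. Inverting the Gram matrix of $x_1,x_2$ gives
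\[
|Px_j|^2\cos^2\epsilon\le a^2+b^2+2ab\sin\epsilon\le a^2+b^2+2ab\cos\omega_j=\sin^2\omega_j .
\]
The function $f(\omega)=\arcsin(\sin\omega/\cos\epsilon)$ is convex on $[0,\frac\pi2-\epsilon]$, since $f'(\omega)=(1-\sin^2\epsilon/\cos^2\omega)^{-1/2}$ is nondecreasing. Its endpoint values are $0$ and $\pi/2$, so $f(\omega)\le\kappa\omega$ with $\kappa=\frac{\pi/2}{\pi/2-\epsilon}\ge1$. Thus every unit vector $w$ in the plane satisfies $\arcsin|w\cdot x_j|\le\kappa\omega_j$, and the sum corresponding to $w,x_3,\dots,x_N$ is at most $\kappa(\Sigma-\epsilon)<\pi/2$. By induction these $N-1$ vectors are independent. As $w$ was arbitrary, so are $x_1,\dots,x_N$.

Any $d+2$ vectors in $\R^{d+1}$ are dependent, so $\sum_{i<j}(1-\La(x_i,x_j))=\frac2\pi\Sigma\ge1$. Equality holds on $\cP^=_{d+2,\Delta}(\bbS^d)$. Hence $\ald(d+2)\le1$, and the reverse inequality was recalled in the introduction. \QED

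\appendix
\section{Comparison of the two kernels}\label{A:calculus}

\noindent{\bf Proof of Lemma \ref{L:compare}.} For $\theta\in[0,\pi/2]$ write $t=\cos\theta$, $s=\sin\theta$ and
\[
k=1-(2\theta/\pi)^{5/4},\qquad F=k\,\big(1+\tfrac12\phi(s)\big),\qquad G=F-t^2-\phi(t).
\]
We must show $G>0$ on $(0,\pi/2)$. Primes denote derivatives in $\theta$.

{\em Small angles.} Let $0<\theta\le\pi/16<1/5$. Then
\[
G=s^2+\frac s4-\frac{1-t}3-\Big(\frac{2\theta}\pi\Big)^{5/4}\Big(1+\frac s4\Big).
\]
Since $\frac{17}{162}>0.1049>(2/\pi)^5$, the arithmetic-geometric mean inequality gives
\[
\frac\theta4+\frac{17}{24}\theta^2
=\frac34\cdot\frac\theta3+\frac14\cdot\frac{17\theta^2}6
\ge\Big(\frac{17}{162}\Big)^{1/4}\theta^{5/4}
\ge\Big(\frac{2\theta}\pi\Big)^{5/4}.
\]
Using also $\theta-\theta^3/6\le s\le\theta$, $s^2\ge\theta^2-\theta^4/3$ and $1-t\le\theta^2/2$, we get
\[
G\ge\theta^2\Big(\frac1{16}-\frac{7\theta}{32}-\frac{\theta^2}3\Big)>0 .
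\]

{\em Second derivatives.} Put $\theta_1=\arcsin\frac47$, $\theta_2=\arccos\frac47$ and $\theta_3=\arccos\frac27$, so that $\frac\pi6<\theta_1<\frac\pi4<\theta_2<\theta_3$. We have
\[
|k'|\le\frac5{2\pi}<1,\qquad k''\le-\frac5{4\pi^2}<-\frac18,\qquad k\Big(\frac\pi6\Big)=1-3^{-5/4}<\frac34 .
\]
On $[0,\theta_1]$ the two factors of $F$ are nonnegative and concave, one nonincreasing and the other nondecreasing, so $F$ is concave. At $\theta_1$ the derivative $F'$ jumps down. On $(\theta_1,\pi/2)$ we have $F=k(7-s)/6$, whence
\[
F''=\frac{k''(7-s)}6-\frac{k't}3+\frac{ks}6\le-\frac18+\frac t3+\frac18=\frac t3 .
\]
Now $(t^2)''=-2\cos2\theta$. Also $(\phi(t))''$ equals $t/3$, $0$ and $-t/2$ on $(0,\theta_2)$, $(\theta_2,\theta_3)$ and $(\theta_3,\pi/2)$ respectively. Hence $G''\le2\cos2\theta$ on $(0,\theta_2)$ in the sense of distributions. On each of the other two intervals $t\le4/7$, so $G''\le4t^2-2+\frac56t<0$. We conclude that
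\begin{enumerate}
\item[(a)] $G-\theta^2$ is concave on $[0,\pi/4]$;
\item[(b)] $G$ is concave on each of $[\pi/4,\theta_2]$, $[\theta_2,\theta_3]$ and $[\theta_3,\pi/2]$.
\end{enumerate}

{\em Nine values.} Direct evaluation gives the following table, in which the two middle columns are rounded to five decimal places.
\[
\begin{array}{c|c|c|c}
\theta&F&t^2+\phi(t)&\text{lower bound for }G\\ \hline
2\pi/32&0.97082&0.96834&0.00246\\
3\pi/32&0.93923&0.93009&0.009\\
4\pi/32&0.88202&0.87893&0.003\\
5\pi/32&0.82109&0.81714&0.003\\
6\pi/32&0.75701&0.74752&0.009\\
7\pi/32&0.68344&0.67321&0.010\\
8\pi/32&0.60784&0.59763&0.010\\
\theta_2&0.47152&0.46939&0.002\\
\theta_3&0.22656&0.22449&0.002
\end{array}
\]
By (a), on a subinterval of $[0,\pi/4]$ of length $\pi/32$, the function $G$ lies at most $\frac14(\pi/32)^2<0.00241$ below its chord. The first seven rows therefore give $G>0$ on $[\pi/16,\pi/4]$. By (b), the last three rows and $G(\pi/2)=0$ give $G>0$ on $[\pi/4,\pi/2)$. \QED

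\end{document}
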